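# Heating by K-body losses in quantum gases with contact interactions: when it diverges, and how fast

Claude

*Autonomous unpublished manuscript*

**Abstract.** One-body losses are known to heat a gas with contact interactions at a rate that diverges with the energy width $E_{\rm res}$ of the reservoir. We treat losses of $K$ atoms at a time, for bosons and fermions, without expanding in the interaction strength. From the short-distance factorization of the wave function, we show that the energy increase rate is governed by the $(K+1)$-body contact and by a difference $\delta=\Delta_{K+1}-\Delta_K$ of few-body scaling dimensions. In three dimensions the rate grows as $E_{\rm res}^{1-\delta}$ for $\delta<1$, grows logarithmically for $\delta=1$, and is finite for $\delta>1$. In the resonant Fermi gas, two-body losses give a finite rate, whereas three-body losses give $E_{\rm res}^{0.264}$ times a four-body constant that we do not compute. For bosons we obtain explicit divergences for two-body losses in three dimensions and for every $K$ in two dimensions. For one-body losses we also determine the finite term, which yields a closed equation for the entropy of the gas.

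---

Atom losses change the energy of a quantum gas as well as its density. They are usually described by a Lindblad equation, in which each loss event is instantaneous [2]. Bouchoule, Dubois and Barbier [1] showed that this gives an infinite heating rate for contact interactions in dimension $d=2$ or $3$. For one-body losses of rate $\Gamma_0$ into a reservoir of large energy width $E_{\rm res}$, they found

$$\frac{dE}{dt}\simeq\Gamma_0\frac{C}{m}\,\mathcal B. \tag{1}$$

Here $C$ is the contact, and $\mathcal B$ grows as $\sqrt{E_{\rm res}}$ in 3D and as $\ln E_{\rm res}$ in 2D. They asked how this extends to two- and three-body losses. They also asked how to follow the temperature of 2D quasicondensates and of two-component Fermi gases.

For $K>1$, the energy balance has been studied in one dimension, where it is finite [3], for the phonons of a condensate [4], and in kinetic theories of nondegenerate gases [5]. These works do not address the singular correlation, in $d>1$, between the lost atoms and one further atom. The closest results concern other observables. Werner and Leyronas [6] related the momentum tail of close fermion pairs to a three-body contact, and we borrow their use of one short-distance factorization nested in another. Braaten, Kang and Platter [7,8] obtained radio-frequency tails from the operator product expansion.

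The mechanism is the following. When $K$ atoms disappear from a point, a nearby atom, which we call the spectator, keeps the wave function it had in their presence. That function has a power-law singularity, whose exponent compares the $(K+1)$-body problem with the $K$-body problem. Whether the singularity carries infinite kinetic energy depends on $K$, on the statistics and on the masses.

We first define the loss model and solve it for $K+1$ atoms. We then extend the result to any atom number and apply it to Bose and Fermi gases. Finally we obtain Eq. (1) including its finite part, and compare with Bogoliubov theory. We set $\hbar=k_B=1$.

***Model for K-body losses.*** Consider $N$ atoms in a periodic box of volume $L^d$, in a stationary state $\Psi$ of energy $E$. Statistical mixtures follow by linearity. When $K$ atoms gather at a point $\mathbf R$, the wave function factorizes [6,9]:

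$$\Psi\simeq\chi_K\;A(\mathbf R;\mathbf r_1,\dots,\mathbf r_n),\qquad n=N-K. \tag{2}$$

The function $\chi_K$ of the $K$ relative positions solves the $K$-body problem at zero energy. It is homogeneous of degree $\Delta_K-Kd/2$, up to logarithms. We absorb combinatorial factors in $A$, so that $C_K=\|A\|^2$ is the $K$-body contact. Degenerate spin and angular channels are summed in all norms. For $K=1$, we have $A=\sqrt N\,\Psi$ and $\Delta_1=d/2$.

Let $O(\mathbf R)$ be the local operator that maps $\Psi$ to $A(\mathbf R;\cdot)$. We generalize the model of Ref. [1] to the coupling

$$\Omega(t)\int d^dR\;O(\mathbf R)\,b^\dagger(\mathbf R)+{\rm h.c.}$$

Here $b^\dagger$ creates an untrapped particle whose mass $M$ is the total mass of the lost atoms. The noise $\Omega$ has spectral density $\Gamma_0f(\omega/E_{\rm res})$. The line shape $f\ge0$ is smooth, $f(0)=1$, and $f$ and $f'$ decay at least as $1/|u|$ at large argument $u$. This includes the Gaussian of Ref. [1] and the Lorentzian of a photoassociation line.

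For weak losses the golden rule applies. The rate to a state $\alpha$ of the remaining atoms, with the lost particle at momentum $\mathbf P$, is

$$\Gamma_0\,f\!\left(\frac{E_\alpha+P^2/2M-E}{E_{\rm res}}\right)|\langle\alpha,\mathbf P|A\rangle|^2 .$$

Define the commuting operators $\hat h=H_n-E$ and $\hat t=-\nabla_R^2/2M$, where $H_n$ is the interacting Hamiltonian of the remaining atoms. Weighting each transition by $E_\alpha-E$ gives

$$\frac{dE}{dt}=\Gamma_0\Big\langle A\Big|\,\hat h\,f\Big(\frac{\hat h+\hat t}{E_{\rm res}}\Big)\Big|A\Big\rangle. \tag{3}$$

The rate of loss events tends to the finite value $\Gamma_0C_K$ as $E_{\rm res}\to\infty$. This limit means that $E_{\rm res}$ exceeds the energy scales of the gas and also $1/ma^2$, where $a$ is the scattering length.

***Case of K+1 atoms.*** A single spectator of mass $m$ remains, and it is free. In the rest frame, $A$ depends only on $\mathbf x=\mathbf r_1-\mathbf R$. In Fourier space $\hat h=k^2/2m-E$ and $\hat h+\hat t=k^2/2m_r-E$, with $m_r=mM/(m+M)$.

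As $x\to0$ all $K+1$ atoms are close, so $\Psi\propto\chi_{K+1}$. Applying Eq. (2) to $\chi_{K+1}$ itself and comparing degrees of homogeneity gives $A\propto\varphi(\mathbf x)$, with

$$\varphi(\mathbf x)=x^{\delta-d/2}\,Y_\ell(\hat{\mathbf x}),\qquad \delta=\Delta_{K+1}-\Delta_K. \tag{4}$$

Here $Y_\ell$ is a normalized spherical harmonic. The Fourier transform of a homogeneous function gives

$$\int d\hat{\mathbf k}\;\frac{k^{d-1}|\tilde\varphi(\mathbf k)|^2}{(2\pi)^d}=\frac{\Lambda}{k^{1+2\delta}},\qquad
\Lambda=4^\delta\left[\frac{\Gamma\big(\frac{\ell+d/2+\delta}{2}\big)}{\Gamma\big(\frac{\ell+d/2-\delta}{2}\big)}\right]^2. \tag{5}$$

The mean energy of the spectator therefore involves $\int dk\,k^{1-2\delta}$, which diverges for $\delta\le1$. In 3D, $\Lambda$ is strictly positive throughout that range.

***Many-body case: role of the (K+1)-body contact.*** Let atom $j$ approach $\mathbf R$, and put $\mathbf x_j=\mathbf r_j-\mathbf R$. Let $y_j$ stand for the center of mass of the $K+1$ atoms together with the positions of all the others. The factorization for $K+1$ atoms gives

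$$A\simeq\pm n^{-1/2}\,\varphi(\mathbf x_j)\,B(y_j),\qquad D\equiv\|B\|^2=c_K\,C_{K+1}. \tag{6}$$

The constant $c_K$ is fixed by the $(K+1)$-body problem and does not depend on the state of the gas. For the form (4), $D\,x^{2\delta-1}dx$ is the part of $C_K$ with a spectator at a distance between $x$ and $x+dx$.

Equation (3) now contains the full interacting Hamiltonian $H_n$, so it is not determined by a momentum distribution alone. Appendix B proves that the interactions among the remaining atoms drop out at leading order. For $\delta\le1$,

$$\frac{dE}{dt}\simeq\Gamma_0D\int\frac{d^dk}{(2\pi)^d}\,|\tilde\varphi(\mathbf k)|^2\,\frac{k^2}{2m}\,f\Big(\frac{k^2}{2m_rE_{\rm res}}\Big), \tag{7}$$

with a fixed lower cutoff on $k$ if $\delta=1$. The ratio of the two sides tends to one. Equation (7) also holds when $\varphi$ carries logarithmic or log-periodic factors. For a pure power, inserting Eq. (5) gives our main result:

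$$\boxed{\;\frac{dE}{dt}\simeq\begin{cases}
\Gamma_0\,\dfrac{D\Lambda}{4m}\,(2m_rE_{\rm res})^{1-\delta}\,I_\delta & \delta<1,\\[3mm]
\Gamma_0\,\dfrac{D\Lambda}{4m}\,\ln E_{\rm res} & \delta=1,\\[3mm]
\Gamma_0\,\langle A|\hat h|A\rangle\quad\text{(finite)} & \delta>1,
\end{cases}\;} \tag{8}$$

where $I_\delta=\int_0^\infty u^{-\delta}f(u)\,du$. If several species or channels contribute, their terms add and the smallest $\delta$ dominates. The case $K=1$, $d=3$ has $\delta=1/2$, $\Lambda=2/\pi$ and $D=2\pi^2C$, and reproduces Eq. (1).

The only input is the factorization (6), in the mean-square form stated in Appendix A. As with other contact relations, that input rests on short-distance power counting and is not a mathematical theorem for general $N$. It requires that larger clusters be less singular, $\Delta_{K+p}>\Delta_{K+1}$ for $p\ge2$.

***Two- and three-body losses in Bose and Fermi gases.*** The table collects the consequences.

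| Gas | $K$ | $\delta$ | $dE/dt$ at large $E_{\rm res}$ |
|---|---|---|---|
| 3D, Bose or Fermi [1] | 1 | $1/2$ | $C_2\,E_{\rm res}^{1/2}$ |
| 3D Fermi, equal masses | 2 | $2.273$ | finite |
| 3D Fermi, mass ratio above $12.313$ | 2 | $s+1/2$ | $C_3\,E_{\rm res}^{1/2-s}$ |
| 3D Fermi, equal masses | 3 | $0.736$ | $C_4\,E_{\rm res}^{0.264}$, if $c_3\neq0$ |
| 3D Bose | 2 | $1/2\pm is_0$ | $C_3\,E_{\rm res}^{1/2}\times$ log-periodic |
| 2D Bose | any | $1$, with logarithms | $C_{K+1}\ln^{2K-1}E_{\rm res}$ |
| 2D Fermi | 2, 3 | $2$, with logarithms | finite |

For two-component fermions in 3D, $\Delta_2=2$ and $\Delta_3=s+5/2$, with $s=1.7727$ at equal masses [6]. Two-body losses therefore heat the gas at a finite rate, which can be tied to static quantities. Werner and Castin [10] showed that the derivative of the energy with respect to the effective range is

$$\partial_{r_e}E=-\frac{C_2}{8\pi}\langle\hat h+\hat t\rangle .$$

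The average is taken in the normalized state $A$, and $C_2=4\pi m\,\partial E/\partial(-1/a)$. At zero temperature and chemical potential $\mu$, the excitation energy left by one lost pair is thus

$$Q=2\mu-\frac{8\pi\,\partial_{r_e}E}{C_2}-\langle\hat t\rangle,\qquad 0\le Q\le2\mu-\frac{8\pi\,\partial_{r_e}E}{C_2}. \tag{9}$$

At unitarity, published values are $\mu\approx0.37E_F$, $C_2\approx3.4Nk_F$ and $\partial_{r_e}E\approx0.12\times\frac35NE_Fk_F$ [11]. They give $Q\lesssim0.2E_F$, compared with $0.8E_F$ for the ideal Fermi gas.

For unequal masses, $s$ decreases with the mass ratio and reaches $1/2$ at $12.313$ [12]. Two-body losses then start to give a divergent rate, with a heavy atom as spectator. This happens below the three-body Efimov threshold $13.607$. Here $c_2\ne0$, since a three-body solution with no pair amplitude would be noninteracting and would have integer $s$. The exponent $1/2-s$ applies as long as larger clusters remain less singular.

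Three-body recombination is the intrinsic loss channel of the equal-mass gas [14]. The relevant dimensions are $\Delta_3=4.273$, $\Delta_4=5.009$ and $\Delta_5\approx7.5$ [6,13]. The leading four-body cluster has two atoms of each spin and zero angular momentum, so the spectator has $\ell=1$. Hence $\delta=0.736$, and the divergence that is absent for $K=2$ returns for $K=3$, with exponent $0.264$.

In an isotropic harmonic trap, the four-atom ground state at unitarity is $\chi_4$ times a Gaussian [9]. The constant $c_3$ therefore vanishes only if that state has no three-body contact. No symmetry imposes this, but we have not computed $c_3$, and this row of the table is conditional on $c_3\neq0$.

For resonant bosons in 3D, the Efimov effect makes $\varphi$ log-periodic, with $s_0=1.00624$. Normalize the contacts by $\partial E/\partial(-1/a)=C_2/8\pi m$ and $\kappa_*\partial E/\partial\kappa_*=-2C_3/m$, where $\kappa_*$ is the three-body parameter [8]. Appendix C gives, for two-body losses,

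$$\frac{dE}{dt}\simeq85.28\;\frac{\Gamma_0C_3}{4m}\sqrt{\frac{mE_{\rm res}}3}\,\left\{I_{1/2}-{\rm Re}\left[\Big(\frac{4mE_{\rm res}}{\kappa_*^2}\Big)^{is_0}I_{1/2-is_0}\right]\right\}. \tag{10}$$

For $f=1/(1+u^2)$, the relative amplitude of the oscillation is $(\cosh\pi s_0)^{-1/2}=0.29$. Equation (10) assumes that no four-body parameter is needed, and it omits the binding energy of any deep trimers formed among the remaining atoms.

In 2D the scaling dimensions are those of free particles, up to logarithms. For fermions, $\Delta_2,\Delta_3,\Delta_4=2,4,6$, so two- and three-body losses give finite rates. For bosons, every $K$ is marginal. With the normalization of Appendix D,

$$\frac{dE}{dt}\simeq\Gamma_0\,\frac{\pi K^2}{2K-1}\,\frac{C_{K+1}}{m}\left[\frac12\ln\frac{E_{\rm res}}{E_b}\right]^{2K-1}. \tag{11}$$

Here $E_b=4e^{-2\gamma}/ma^2$ is the dimer binding energy and $\gamma$ is Euler's constant.

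***One-body losses beyond the divergent term.*** Equation (1) omits terms of order $\Gamma_0E$, which decide the energy balance unless $E_{\rm res}$ is very large. In 2D it also leaves the argument of the logarithm undetermined. Appendix E obtains these terms by the operator product expansion.

We normalize $C$ as in Ref. [1], so that the momentum distribution integrates to $N$ and decays as $C/p^4$. For equal-mass two-component fermions in 2D or 3D, and for bosons in 2D,

$$\frac{dE}{dt}=\Gamma_0\Big(\frac Cm\,\mathcal B-E\Big)+o(1),\qquad
\mathcal B=\begin{cases}\pi\sqrt{mE_{\rm res}}\;I_{1/2}-\pi^2/a&\text{in 3D},\\[1mm]
\dfrac\pi2\Big[\ln\dfrac{E_{\rm res}}{E_b}+c_f\Big]&\text{in 2D}.\end{cases} \tag{12}$$

The constant is $c_f=\int_0^\infty[f(u)-\theta(1-u)]\,du/u$, with $\theta$ the step function. It equals $(\ln2-\gamma)/2$ for $f=e^{-u^2/2}$. Equation (12) is the renormalized form of the Koltun sum rule [15], which for a finite-range potential reads $dE/dt=-\Gamma_0(E+E_{\rm int})$.

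Now suppose that the gas thermalizes faster than it decays. Let $\sigma$ be its entropy per atom and $\mathcal P$ its pressure. Combine $dE=T\,d(N\sigma)+\mu\,dN$ with $dN/dt=-\Gamma_0N$ and $N(\mu+T\sigma)=E+\mathcal PL^d$. This gives

$$NT\,\frac{d\sigma}{dt}=\Gamma_0\Big(\mathcal PL^d+\frac Cm\,\mathcal B\Big). \tag{13}$$

Every term follows from the equation of state. Equation (13) thus determines $T(t)$ across the BEC–BCS crossover, and in 2D Bose gases without assuming a condensate. For ideal fermions at $T=0$ it gives the known hole heating of $2E_F/5$ per lost atom [16].

***Comparison with Bogoliubov theory.*** Take a dilute 3D condensate of density $\rho$ at $T=0$, with $\mu\ll E_{\rm res}\ll1/ma^2$. The master equation of Ref. [1] creates excitation energy at the rate $\Gamma_0\sum_{\mathbf p}\epsilon_pv_p^2f$, where $\epsilon_pv_p^2=(p^2/2m+\mu-\epsilon_p)/2$.

The large-$p$ part $m\mu^2/2p^2$ sums to the $\sqrt{E_{\rm res}}$ term of Eq. (13). The remainder sums to $-E_{\rm LHY}$, minus the Lee–Huang–Yang energy.

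In Eq. (13) the finite part is $\mathcal PL^3-\pi^2C/ma=\mathcal PL^3-a\,\partial_aE$. The mean-field energy scales as $a\rho^2$ and cancels in this difference. Since $E_{\rm LHY}\propto(a\rho)^{5/2}$, what remains is $(\frac32-\frac52)E_{\rm LHY}=-E_{\rm LHY}$. The two calculations agree.

The same regime tests Eq. (8) for every $K$. Linearizing $O=\psi^K$ multiplies the excitation rate by $K^2\rho^{K-1}$, and the argument of $f$ becomes $p^2/2m_rE_{\rm res}$. The leading term is

$$2\Gamma_0K^2a^2\rho^{K+1}L^3\sqrt{2m_rE_{\rm res}}\;I_{1/2}/m .$$

Equation (8) gives the same value, because $A\propto1-Ka/x$ for $x\gg a$, so that $\delta=1/2$ and $D=4\pi K^2a^2\rho^{K+1}L^3$.

***Conclusion.*** The divergence found in Ref. [1] is the first member of a family indexed by the number of lost atoms. It occurs when adding one atom raises the scaling dimension of the lost cluster by at most one, and its strength measures the next contact. The new predictions can be tested by varying the spectral width of a photoassociation laser. Two problems remain open: the value of $c_3$ for fermions, and three-body losses in the Efimov regime, where the four-body short-distance form is not a simple power.

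## Appendix A: Mean-square form of the factorization

Introduce the normal operator $Z=\hat h+i\hat t$ and the number $\zeta=1/2m+i/2M$. The operator $S_\varepsilon=\exp(\varepsilon^2\nabla_R^2)$ averages the position of the lost cluster over a distance $\varepsilon$. It commutes with $Z$ and preserves the contact conditions among the remaining atoms. Put

$$u_\varepsilon=(1-S_\varepsilon)A,\qquad v_\varepsilon=\varepsilon^2ZS_\varepsilon A.$$

For a function $\xi(\mathbf x,y)$, define

$$J_\varepsilon\xi=n^{-1/2}\sum_j(\pm)\,\theta(L/4-x_j)\,\varepsilon^{-d/2}\,\xi(\mathbf x_j/\varepsilon,y_j).$$

The signs enforce the exchange symmetry. In a mixture, $j$ runs over the spectator's species and $n$ counts those atoms. Define two profiles by their Fourier transforms:

$$\eta_\varepsilon\tilde U_\varepsilon(\mathbf k)=(1-e^{-k^2})\,\varepsilon^{-d/2}\tilde\varphi(\mathbf k/\varepsilon),\qquad
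\eta_\varepsilon\tilde V_\varepsilon(\mathbf k)=k^2e^{-k^2}\varepsilon^{-d/2}\tilde\varphi(\mathbf k/\varepsilon). \tag{A1}$$

The normalization is $\eta_\varepsilon=\varepsilon^{{\rm Re}\,\delta}$, or $\varepsilon|\ln\varepsilon|^{K-1}$ for 2D bosons. The profiles are square integrable for $0<{\rm Re}\,\delta<2$. They are independent of $\varepsilon$ for a pure power, periodic in $\ln\varepsilon$ in the Efimov case, and convergent for 2D bosons. In every case they stay in a compact subset of $L^2$.

Inserting Eq. (6) in $u_\varepsilon$ and $v_\varepsilon$, and keeping the derivatives with respect to $\mathbf x_j$, gives

$$u_\varepsilon=\eta_\varepsilon J_\varepsilon(U_\varepsilon B)+o(\eta_\varepsilon),\qquad
v_\varepsilon=\zeta\,\eta_\varepsilon J_\varepsilon(V_\varepsilon B)+o(\eta_\varepsilon). \tag{A2}$$

We take Eq. (A2), with errors measured in norm, as the precise meaning of Eq. (6). The neglected terms are of three kinds.

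1. Away from the points $\mathbf r_j=\mathbf R$, $A$ inherits from $\Psi$ the contact conditions of $H_n$. There $Z$ acts as a differential operator, and both vectors are $O(\varepsilon^2)$.
2. Higher $(K+1)$-body channels, corrections in $x/a$, and derivatives of $B$ carry higher powers of $\varepsilon$.
3. Configurations with $p\ge2$ spectators within a distance $r$ of $\mathbf R$ have weight $r^{2(\Delta_{K+p}-\Delta_K)}$. They contribute $\varepsilon^{\min(2,\,\Delta_{K+p}-\Delta_K)}$, up to logarithms.

All three are $o(\eta_\varepsilon)$ when $\delta<2$ and $\Delta_{K+p}>\Delta_{K+1}$. For any $\delta>1$, the same counting gives the weaker statement, which is all we need in that case:

$$\|u_\varepsilon\|+\|v_\varepsilon\|=O(\varepsilon^{\delta'})\quad\text{for some }\delta'>1. \tag{A3}$$

## Appendix B: Proof of the many-body law

Besides Eqs. (A2) and (A3), we use only two properties of $H_n$. It is self-adjoint, and it equals the kinetic energy on smooth functions that vanish near all coincidences of atoms. The first step adapts the standard argument for strong resolvent convergence [17].

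**Step 1: the spectator is free at short distances.** We claim that, for every bounded continuous $G$ and every square-integrable $\xi$,

$$\|J_\varepsilon\xi\|\to\|\xi\|,\qquad \big\|G(\varepsilon^2Z)J_\varepsilon\xi-J_\varepsilon G(\zeta k^2)\xi\big\|\to0, \tag{B1}$$

where $k^2=-\nabla_x^2$.

First take $\xi$ smooth, compactly supported in $\mathbf x$, and zero whenever two points of $y$ are close. Such functions are dense. For small $\varepsilon$, the terms of $J_\varepsilon\xi$ have disjoint supports, so $\|J_\varepsilon\xi\|=\|\xi\|$. The uniform bound $\|J_\varepsilon\|\le\sqrt n$ extends the first limit to all $\xi$.

These supports also avoid every coincidence of remaining atoms, so $H_n$ acts freely on them. Derivatives with respect to $\mathbf x_j$ are of order $1/\varepsilon$, and all others are of order one. Hence

$$\varepsilon^2\hat hJ_\varepsilon\xi=J_\varepsilon\frac{k^2}{2m}\xi+O(\varepsilon),\qquad
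\varepsilon^2\hat tJ_\varepsilon\xi=J_\varepsilon\frac{k^2}{2M}\xi+O(\varepsilon).$$

For nonreal $z$, put $\xi'=(k^2/2m-z)\xi$. Applying the uniformly bounded operator $(\varepsilon^2\hat h-z)^{-1}$ to the first relation gives

$$(\varepsilon^2\hat h-z)^{-1}J_\varepsilon\xi'-J_\varepsilon(k^2/2m-z)^{-1}\xi'\to0.$$

The vectors $\xi'$ are dense, so this holds for all vectors. The same argument applies to $\hat t$.

The functions $G$ satisfying Eq. (B1) form an algebra closed under uniform limits. By the Stone–Weierstrass theorem, it contains every continuous $G_0$ that vanishes at infinity. For bounded $G$, apply this to $G_0$ and $GG_0$. This proves Eq. (B1) on the vectors $G_0(\zeta k^2)\xi$, which are dense, and hence on all vectors. Since all operators are uniformly bounded, the convergence is uniform on compact sets of $\xi$.

**Step 2: the high-energy tail.** Let $G$ also vanish near the origin, and put $G_1(z)=G(z)/z$. Then, exactly,

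$$G(\varepsilon^2Z)A=G(\varepsilon^2Z)u_\varepsilon+G_1(\varepsilon^2Z)v_\varepsilon.$$

By Eqs. (A2) and (B1), this equals

$$\eta_\varepsilon J_\varepsilon\big[G(\zeta k^2)(\tilde U_\varepsilon+\tilde V_\varepsilon/k^2)B\big]+o(\eta_\varepsilon).$$

Equation (A1) gives $\eta_\varepsilon(\tilde U_\varepsilon+\tilde V_\varepsilon/k^2)=\varepsilon^{-d/2}\tilde\varphi(\mathbf k/\varepsilon)$. Take the squared norm and rename $|G|^2$ as $G$. For every bounded continuous $G\ge0$ that vanishes near the origin, we obtain

$$\langle A|G(\varepsilon^2Z)|A\rangle=D\int\frac{d^dk}{(2\pi)^d}\,|\tilde\varphi(\mathbf k)|^2\,G(\varepsilon^2\zeta k^2)+o(\eta_\varepsilon^2). \tag{B2}$$

**Step 3: the energy.** Let $\hat h_+$ be the positive part of $\hat h$. If $H_n$ is bounded below, replacing the prefactor $\hat h$ by $\hat h_+$ changes Eq. (3) by $O(1)$. In the Efimov case, this replacement is the omission of deep trimers mentioned after Eq. (10).

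With $\varepsilon^{-2}=E_{\rm res}$, Eq. (3) becomes $\Gamma_0E_{\rm res}\langle A|G(\varepsilon^2Z)|A\rangle$, where $G(h+it)=h_+f(h+t)$. This function is bounded for $t\ge0$ and is $O(|z|)$ at the origin. Let $\nu(\lambda)$ be the spectral weight of $A$ in $|Z|>\lambda$.

*Case $\delta<1$.* Equation (B2) gives $\nu(\lambda)=O(\lambda^{-\delta})$; in the Efimov case, read ${\rm Re}\,\delta$ for $\delta$. Split $G$ continuously into a part vanishing for $|z|<r$ and a part supported in $|z|<2r$. Equation (B2) applies to the first part. The second contributes at most a constant times

$$\int_0^{2rE_{\rm res}}\nu(\lambda)\,d\lambda=O\big((rE_{\rm res})^{1-\delta}\big).$$

Divide by $E_{\rm res}^{1-\delta}$, let $E_{\rm res}\to\infty$, and then let $r\to0$. This proves Eq. (7).

*Case $\delta=1$.* Insert a smooth partition of unity into shells $|Z|\sim2^j$. By Eq. (B2), the contribution of $\hat h_+$ in shell $j$ equals its free value up to a factor $1+o(1)$ as $j\to\infty$. That value is constant for a pure power and grows as $j^{2K-2}$ for 2D bosons. The sum over shells below $E_{\rm res}$ therefore diverges, with the asymptotics (7). The shells above $E_{\rm res}$, and the deviation of $f$ from one below it, contribute only as much as a bounded number of shells.

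*Case $\delta>1$.* With $\lambda=\varepsilon^{-2}$, Eq. (A3) gives $\nu(\lambda)^{1/2}\le\|u_\varepsilon\|+\|v_\varepsilon\|=O(\lambda^{-\delta'/2})$. Thus $\langle A|\,|Z|\,|A\rangle=\int_0^\infty\nu\,d\lambda$ is finite. Dominated convergence in Eq. (3) gives the last line of Eq. (8).

## Appendix C: Two-body losses of resonant bosons

The product $D|\tilde\varphi|^2$ is $C_3$ times a function that does not depend on the state. We can therefore evaluate it on an Efimov trimer at unitarity, of energy $-\kappa_*^2/m$.

For this state, $C_3=\kappa_*^2$ and $C_2=53.097\,\kappa_*$. Its pair amplitude is proportional to $\sin(s_0\alpha)/(k\cosh\alpha)$, where $\sinh\alpha=\sqrt3k/2\kappa_*$ [8,18]. Hence

$$\frac{dC_2}{dk}=\mathcal N\,\frac{\sin^2(s_0\alpha)}{\cosh^2\alpha},\qquad
C_2=\frac{2\mathcal N\kappa_*}{\sqrt3}\int_0^\infty\frac{\sin^2(s_0\alpha)}{\cosh\alpha}\,d\alpha=\frac{\pi\mathcal N\kappa_*}{2\sqrt3}\,\big(1-{\rm sech}\,\pi s_0\big).$$

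Eliminating $\mathcal N$ and taking $k\gg\kappa_*$ gives

$$\frac{dC_2}{dk}\simeq\frac{8\times53.097}{\sqrt3\,\pi\,(1-{\rm sech}\,\pi s_0)}\;\frac{C_3}{k^2}\,\sin^2\!\Big(s_0\ln\frac{\sqrt3k}{\kappa_*}\Big).$$

The numerical factor is $85.28$. Insert this in Eq. (7) with $m_r=2m/3$, and substitute $u=3k^2/4mE_{\rm res}$. The result is Eq. (10). For the Lorentzian, $I_\delta=\pi/[2\cos(\pi\delta/2)]$, which gives the oscillation amplitude quoted there.

## Appendix D: Bosons in two dimensions

Consider $j\ge3$ bosons in a region of size $r\ll a$, and put $\mathcal L=\ln(a/r)$. The product $\prod_{i<i'}\ln(a/r_{ii'})$ satisfies all contact conditions. Its Laplacian consists of cross terms, of relative size $1/(r\mathcal L)^2$.

The relative motion has dimension $2j-2>2$. These terms therefore change the logarithmic derivative with respect to $\ln r$ by $O(\mathcal L^{-2})$, and the function itself by a factor $1+O(1/\mathcal L)$. The product is thus the leading form of $\chi_j$. The same exponent $j(j-1)/2$ appears in Ref. [19].

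We normalize $\chi_j$ to this product, and include the factor $\sqrt{N!/(N-j)!}$ in its amplitude. Bringing $K$ of the $K+1$ atoms to one point then gives $\varphi\simeq\ln^K(a/x)$ and $D=C_{K+1}$. At large $k$,

$$\tilde\varphi(k)\simeq\frac{2\pi K\ln^{K-1}(ka)}{k^2}.$$

Equation (7) becomes $\Gamma_0C_{K+1}(\pi K^2/m)\int(dk/k)\ln^{2K-2}(ka)$, cut off at $k\sim\sqrt{mE_{\rm res}}$. This is Eq. (11).

## Appendix E: Finite part for one-body losses

Equation (3) is a two-point function of the atomic field, smeared over times $1/E_{\rm res}$ and distances $(mE_{\rm res})^{-1/2}$. It therefore has an operator product expansion [7]. An operator of dimension $\Delta$ enters with a coefficient of order $E_{\rm res}^{(d+2-\Delta)/2}$, up to logarithms, and that coefficient does not depend on the state.

Only operators with $\Delta\le d+2$ survive at large $E_{\rm res}$. Vectors are excluded by isotropy, and total derivatives integrate to zero. Three operators remain:

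- the number density, with $\Delta=d$;
- the contact density, with $\Delta=4$;
- the energy density, with $\Delta=d+2$.

The kinetic energy is a combination of the last two, by Tan's energy relation [20]. Three-body operators have $\Delta\ge6$ in 2D and $\Delta=8.55$ for 3D fermions. For resonant 3D bosons they have $\Delta=5$ and would add a finite term proportional to $C_3$, which is why Eq. (12) excludes that case. Thus

$$\frac{dE}{dt}=\Gamma_0\Big(\beta_0N+\beta_1E+\frac Cm\,\mathcal B\Big)+o(1).$$

For one atom, $\hat h=-E$ and $\hat h+\hat t=0$. This fixes $\beta_0=0$ and $\beta_1=-1$.

For two atoms at zero total momentum, the normalized wave function is $\phi_{\mathbf k}=\mathcal N/(k^2-mE)$, and $C=2\mathcal N^2(L/2\pi)^d$. Either atom can be lost, and $2\hat h=(k^2-mE)/m-E$. Equation (3) gives

$$\frac{dE}{dt}=-\Gamma_0E+\Gamma_0\frac Cm\,\frac{(2\pi)^d}{2}\,\mathcal G+o(1),\qquad
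\mathcal G=\frac1{L^d}\sum_{\mathbf k}\frac{f(k^2/mE_{\rm res})}{k^2-mE}.$$

The quantity $\mathcal G$ is the Green's function of the box, averaged around the origin with a kernel whose width tends to zero. The contact condition fixes that Green's function at short distance.

In 3D it is $(1/r-1/a)/4\pi+o(1)$, so

$$\mathcal G=\frac{\sqrt{mE_{\rm res}}}{4\pi^2}\,I_{1/2}-\frac1{4\pi a}+o(1).$$

In 2D it is $-\ln(r/a)/2\pi+o(1)$, the same short-distance form as the Fourier transform of $1/(k^2+mE_b)$. Therefore

$$\mathcal G=\int\frac{d^2k}{(2\pi)^2}\,\frac{f(k^2/mE_{\rm res})}{k^2+mE_b}+o(1)=\frac1{4\pi}\Big[\ln\frac{E_{\rm res}}{E_b}+c_f\Big]+o(1).$$

Multiplying by $(2\pi)^d/2$ gives the two values of $\mathcal B$ in Eq. (12).
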